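\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\ball}{\mathbf B}
\newcommand{\Symn}{\operatorname{Sym}^2(\R^n)}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\widetilde}
\newcommand{\ob}{\overline\Omega}
\newcommand{\bo}{\partial\Omega}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\bigskip\bigskip\noindent{\Large #1}\par\nobreak\medskip}
\newcommand{\subhead}[1]{\par\bigskip\centerline{\bf #1}\par\nobreak\medskip}
\newcommand{\lead}[1]{\par\medskip\noindent{\bf #1}\ }
\newenvironment{stmt}[1]{\lead{#1}\slshape}{\par\medskip}

\begin{document}

\title[Generalized equations without Alexandrov's theorem]
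{The Dirichlet problem for generalized equations\\ without Alexandrov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harvey and Lawson attach to two subequations $\E,\G\subset\Symn$ a generalized
equation $\HH=\E\cap(-\wt\G)$ and a mirror $\HH^*=\G\cap(-\wt\E)$. Their main
theorem says that, for the $\HH$-Dirichlet problem on a bounded domain,

(A) solutions are unique if and only if $\Int\HH=\emptyset$, and

(B) given a suitably convex boundary, solutions always exist if and only if
$\Int\HH^*=\emptyset$.

\noindent
We give a complete proof that uses only calculus and compactness. In particular,
the underlying comparison principle is proved without Alexandrov's theorem, the
Jensen--S\l odkowski lemma or the Theorem on Sums. These are replaced by one
application of Hopf's barrier, which shows that a test Hessian of $f(x)+g(y)$ is
almost block diagonal if it almost minimizes a certain uniformly elliptic function.
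\end{abstract}

\maketitle

\centerline{\Large Table of Contents}
\medskip

1. Introduction

2. The Main Theorem

3. Splitting Upper Hessians, and Comparison

4. Existence

5. The Case of General Subequations

\head{1. Introduction.}

In \cite{GE} Harvey and Lawson showed that existence and uniqueness for a very wide
class of constraints $D^2h\in\HH$ are decided by whether two sets of matrices have
interior points. Their argument is a reduction to two theorems from \cite{DD},
comparison and existence for a single subequation. The depth lies in comparison,
which rests on the almost everywhere second order theory of convex functions.

The aim of this note is to prove the whole result from the definitions, with no
measure theory. None of the results cited below is used in the proof. We first fix
the language, and then describe what is different here.

\subhead{Preliminaries}

A {\bf subequation} is a closed set $\F\subset\Symn$ of symmetric matrices such that
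$A\in\F$ and $A'\geq A$ imply $A'\in\F$. It may be empty or all of $\Symn$. Its
{\bf dual} is the subequation
$$
\wt\F\ =\ \{B:\ -B\notin\Int\F\}.
$$
Since $\{A':A'>A\}$ is open,
\begin{equation}
A\in\F\ \text{ and }\ A'>A\qquad\Longrightarrow\qquad A'\in\Int\F. \tag{1.1}
\end{equation}

By a {\sl quadratic} we mean a polynomial of degree at most two. A matrix $A$ is an
{\bf upper Hessian} of a real-valued function $u$ at $x$ if $u-q$ has a local
maximum at $x$ for some quadratic $q$ with $D^2q=A$. Adding a constant, we can
arrange that $u\leq q$ near $x$ with equality at $x$, and we then say that $q$
{\sl touches $u$ from above}. Taylor's formula gives:
\begin{equation}
\begin{gathered}
\text{If $\phi$ is $C^2$ and $u-\phi$ has a local maximum at $x$, then}\\
\text{$D^2_x\phi+sI$ is an upper Hessian of $u$ at $x$ for every $s>0$.}
\end{gathered}\tag{1.2}
\end{equation}
An upper semicontinuous function on an open set is {\bf $\F$-subharmonic} if all
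its upper Hessians, at all points, lie in $\F$. Because $\F$ is closed, (1.2) shows
that this is the usual viscosity definition with $C^2$ test functions. For a $C^2$
function it means that $D^2u\in\F$ everywhere.

\subhead{Generalized Equations}

Two subequations $\E,\G$ define a {\bf generalized equation} and its {\bf mirror},
$$
\HH=\E\cap(-\wt\G)=\E\setminus\Int\G
\qquad\text{and}\qquad
\HH^*=\G\cap(-\wt\E)=\G\setminus\Int\E .
$$
A function $h$ is {\bf $\HH$-harmonic} if $h$ is $\E$-subharmonic and $-h$ is
$\wt\G$-subharmonic. For $C^2$ functions this says that $D^2h\in\HH$. Exchanging
$\E$ and $\G$ defines $\HH^*$-harmonics, and taking $\E=\G=\F$ defines
$\partial\F$-harmonics. The main theorem of \cite{GE}, Theorem 2.6 there, is stated
in full as Theorem 2.2 below. It characterizes uniqueness for $\HH$ by
$\Int\HH=\emptyset$ and existence by $\Int\HH^*=\emptyset$.

\subhead{Earlier Work and the Present Proof}

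Comparison for arbitrary subequations was proved in \cite{DD} from S\l odkowski's
theorem on the largest eigenvalue of a convex function \cite{Sl}. It also follows
from the Almost Everywhere Theorem of \cite{AE}, and from the Theorem on Sums of
Crandall and Ishii \cite{CI,CIL}, which grew out of Jensen's work \cite{Je}.
Brustad \cite{Br} simplifies several comparison proofs, taking the Theorem on Sums
as given. These routes share two inputs. One is Alexandrov's theorem that a convex
function is twice differentiable almost everywhere. The other is an estimate, due
to Jensen and S\l odkowski, showing that a certain contact set has positive
measure. See \cite{PR} for an exposition. For one particular equation, the infinity
Laplacian, Armstrong and Smart \cite{AS} avoided these tools by a finite difference
argument.

We never look for a point of second order differentiability. Instead we take all
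upper Hessians of $f(x)+g(y)$ and choose one that nearly minimizes
$$
M\ \longmapsto\ \tr(M-M_0)+K\lambda_{\max}(M-M_0).
$$
If its off-diagonal block were not small, the test quadratic would lie a definite
distance above $f(x)+g(y)$ on some ball, and Hopf's barrier \cite{Ho} would turn
this gap into a better upper Hessian. This argument occupies Lemma 3.1 and
Proposition 3.2, and as far as we know it is new. Its conclusion is a form of the
block diagonal inequality of \cite{CI}. Choosing a nearly extremal derivative is a
familiar device in the differentiability theory of Lipschitz functions \cite{Pr}.

There is a second, smaller simplification. In \cite{GE} non-existence is deduced
from comparison. Here it follows from the argument of Rolle's theorem, and this
also removes a hypothesis from the version on manifolds (Section 5).

The remaining ingredients are known, and we prove them in the form needed. They are
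sup-convolution and doubling of variables \cite{JLS,CIL}, Ishii's form of the
Perron method \cite{Is,CIL}, and the steps of \cite{GE} that use the inclusion
$\E\subset\G$ or perturb a quadratic. Our boundary barriers are quadratics, so the
global defining function constructed in \cite{DD} is not required.

\head{2. The Main Theorem.}

Throughout Sections 2--4, $\Omega\subset\R^n$ is a bounded domain. The
$\HH$-Dirichlet problem with data $\varphi\in C(\bo)$ asks for $h\in C(\ob)$ which
is $\HH$-harmonic on $\Omega$ and equals $\varphi$ on $\bo$. We say that
{\bf existence} (respectively {\bf uniqueness}) holds for $\HH$ if for every
$\varphi$ there is at least one (respectively at most one) solution. Boundary
convexity is understood as in \cite[\S5]{DD}.

\lead{Definition 2.1.} The {\bf ray set} $\vec\F$ is the closure of
$\{A: tA\in\F\text{ for all large }t\}$. Let $\bo$ be smooth, with second
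fundamental form $\II$ taken with respect to the inward normal. Then $\bo$ is
{\bf strictly $\F$-convex} if at each of its points $\II$ is the restriction to the
tangent space of some $B\in\Int\vec\F$.

\begin{stmt}{THEOREM 2.2. (Harvey--Lawson).}
Let $\E,\G$ be subequations, with generalized equation $\HH$ and mirror $\HH^*$.
Conditions {\rm(1)--(4)} below are equivalent.

{\rm(1)} \ $\Int\HH=\emptyset$.

{\rm(2)} \ Uniqueness holds for $\HH$ on $\Omega$.

{\rm(3)} \ $\E\subset\G$.

{\rm(4)} \ $\HH=\partial\E\cap\partial\G$.

\noindent
If $\bo$ is smooth and strictly $\E$- and $\wt\E$-convex, they are also equivalent
to

{\rm(5)} \ Existence holds for $\HH^*$ on $\Omega$.

\noindent
The same is true with $(\E,\HH)$ and $(\G,\HH^*)$ exchanged. In particular:

{\rm(A)} \ Uniqueness holds for $\HH$ if and only if $\Int\HH=\emptyset$.

{\rm(B)} \ If $\bo$ is smooth and strictly $\G$- and $\wt\G$-convex, existence
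holds for $\HH$ if and only if $\Int\HH^*=\emptyset$.
\end{stmt}

The exchanged statement is the first statement for the pair $(\G,\E)$. So it is
enough to show that (3) implies the other four conditions, and that all four fail
when (3) does. The first half uses comparison (Theorem 3.3) and existence
(Theorem 4.1), which are proved in the next two sections.

\lead{Proof that (3) implies (1), (2), (4) and (5).}
Since $\E\subset\G$ and $\Int\E\subset\Int\G$,
$$
\HH=\E\setminus\Int\G=(\E\setminus\Int\E)\cap(\G\setminus\Int\G).
$$
This is (4), and (1) follows because the boundary of a closed set has no interior.

Let $h_1,h_2$ be solutions for $\HH$ with the same data. Then $h_1$ is
$\G$-subharmonic and $-h_2$ is $\wt\G$-subharmonic, so $h_1\leq h_2$ by
Theorem 3.3. By symmetry $h_1=h_2$, which is (2).

Under the boundary hypothesis, Theorem 4.1 gives a $\partial\E$-harmonic $h$ with
any prescribed data. Then $h$ is $\G$-subharmonic and $-h$ is $\wt\E$-subharmonic,
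which is (5). \qed

\lead{Proof that (1), (2), (4) and (5) fail if (3) fails.}
Take $A_0\in\E\setminus\G$. By (1.1), for small $\eps>0$ the matrix
$A=A_0+\eps I$ lies in the open set
$$
V\ =\ (\Int\E)\setminus\G\ \subset\ \HH\setminus\partial\E .
$$
Hence (1) and (4) fail. Put $q(x)=\frac12\langle Ax,x\rangle$ and fix a nonzero
$\chi\in C^\infty_c(\Omega)$. For all small $\tau$ the Hessian of $q+\tau\chi$
stays in $V$. These functions are $\HH$-harmonic and have the same boundary values,
so (2) fails.

Finally, suppose that $h$ solves the $\HH^*$-Dirichlet problem with data
$q|_{\bo}$. As $h-q$ vanishes on $\bo$, it has a maximum or a minimum in $\Omega$.
At a maximum, $A$ is an upper Hessian of $h$, so $A\in\G$. At a minimum, $-A$ is an
upper Hessian of $-h$, so $-A\in\wt\E$, that is, $A\notin\Int\E$. Both contradict
$A\in V$, so (5) fails. \qed

\head{3. Splitting Upper Hessians, and Comparison.}

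Let $f,g$ be continuous functions on an open set $X\subset\R^n$, and put
$$
U(x,y)=f(x)+g(y)\qquad\text{on } X\times X .
$$
Let $\cT$ be the set of all upper Hessians of $U$, at all points of $X\times X$. We
write its elements as
$$
M=\begin{pmatrix}A&C\\ C^t&B\end{pmatrix},
$$
and $\|C\|$ denotes the operator norm. Freezing one variable shows that $A$ is an
upper Hessian of $f$ and $B$ is an upper Hessian of $g$. The block $C$ is the
obstacle to comparison. The first lemma says that when $C\neq0$ we can lower $M$ in
one direction, at a much smaller cost in the others.

\begin{stmt}{Lemma 3.1.}
Given $M\in\cT$ and $p>0$, there exist $s\geq\frac13\,p\,e^{-2p}\|C\|$ and
$w\in\R^{2n}$ with $|w|\geq\frac14$ such that
$$
M+s\,(2I-p\,ww^t)\ \in\ \cT .
$$
\end{stmt}

\lead{Proof.} If $C=0$ take $s=0$. Otherwise let $q$ be a quadratic with Hessian
$M$ touching $U$ from above at $z_0$. For small $r>0$ the function
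$$
W(z)=r^{-2}(U-q)(z_0+rz),\qquad z=(x,y),\quad |z|<4,
$$
is defined and satisfies $W\leq0$ and $W(0)=0$. If $N$ is an upper Hessian of $W$
at any point, then $M+N\in\cT$.

Now $W(x,y)+\langle x,Cy\rangle$ is a function of $x$ plus a function of $y$, and
it vanishes at the origin. Therefore
\begin{equation}
W(x,y)\ =\ W(x,0)+W(0,y)-\langle x,Cy\rangle\ \leq\ -\langle x,Cy\rangle. \tag{3.1}
\end{equation}
Choose unit vectors $a,b$ with $\langle a,Cb\rangle=\|C\|$. Set $\zeta=(a,b)$, so
that $|\zeta|^2=2$, and set $t=\frac13\|C\|$. For $|z-\zeta|\leq\frac14$ we have
$\langle x,Cy\rangle\geq(1-\frac14-\frac14-\frac1{16})\|C\|\geq t$, and so
$W(z)\leq-t$ by (3.1).

On the ball $|z-\zeta|\leq2$ consider $W+\psi$, where
$$
\psi(z)=t\,e^{-p|z-\zeta|^2/2}.
$$
The sum equals $te^{-p}$ at the origin. It is at most $te^{-2p}$ on the boundary
sphere, and at most $0$ where $|z-\zeta|\leq\frac14$. Hence its maximum is attained
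at a point $\zeta+w$ with $\frac14<|w|<2$. At this point
$$
-D^2\psi=s\,(I-p\,ww^t),\qquad\text{where}\quad
s=p\,\psi(\zeta+w)\geq p\,t\,e^{-2p}.
$$
By (1.2), $s(2I-p\,ww^t)$ is an upper Hessian of $W$. \qed

\begin{stmt}{Proposition 3.2. (Splitting).}
Suppose that the trace is bounded below on $\cT$. Then for every $M_0\in\cT$ and
$\delta>0$ there exists $M\in\cT$ whose diagonal blocks satisfy
$$
\begin{pmatrix}A&0\\0&B\end{pmatrix}\ \leq\ M_0+2\delta I .
$$
\end{stmt}

\lead{Proof.} Choose $L>0$ with $\tr(M-M_0)\geq-L$ on $\cT$. Put $K=L/\delta$ and
$$
\Phi(M)=\tr(M-M_0)+K\lambda_{\max}(M-M_0).
$$
Since $\lambda_{\max}\geq\frac1{2n}\tr$, the function $\Phi$ is bounded below on
$\cT$. Fix $p=16(4n+2K+1)$. For $M\in\cT$, the element $M'\in\cT$ given by
Lemma 3.1 satisfies
$$
\Phi(M')\ \leq\ \Phi(M)+s\Big(4n-\frac p{16}\Big)+2Ks\ =\ \Phi(M)-s .
$$
Consequently
\begin{equation}
\tfrac13\,p\,e^{-2p}\,\|C\|\ \leq\ \Phi(M)-\inf_{\cT}\Phi
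\qquad\text{for all } M\in\cT. \tag{3.2}
\end{equation}
Take $M\in\cT$ with $\Phi(M)\leq\Phi(M_0)=0$, and with $\Phi(M)$ so close to the
infimum that (3.2) gives $\|C\|\leq\delta$. From $\Phi(M)\leq0$ we get
$K\lambda_{\max}(M-M_0)\leq L$, that is, $M\leq M_0+\delta I$. Deleting the
off-diagonal blocks raises $M$ by at most $\|C\|I\leq\delta I$. \qed

\subhead{Comparison}

\begin{stmt}{THEOREM 3.3. (Comparison).}
Let $\F$ be a subequation, and let $u,v$ be bounded upper semicontinuous functions
on $\ob$. Suppose that $u$ is $\F$-subharmonic and $v$ is $\wt\F$-subharmonic on
$\Omega$. If $u+v\leq0$ on $\bo$, then $u+v\leq0$ on $\ob$.
\end{stmt}

\lead{Proof.} Suppose that $m=\max_{\ob}(u+v)>0$. Choose $c$ with $|u|,|v|\leq c$,
and $\eps>0$ with $\eps|x|^2<m$ on $\ob$.

\lead{Step 1: A lower bound for upper Hessians.} For $k\geq1$ and $x\in\ob$ set
$$
u_k(x)=\max_{\xi\in\ob}\,\{u(\xi)-k|x-\xi|^2\},
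$$
and define $v_k$ in the same way. The function $u_k$ is Lipschitz, and
$u\leq u_k\leq c$. Thus any maximizer $\xi$ satisfies $k|x-\xi|^2\leq2c$, and so
$\xi\in\Omega$ whenever $x$ belongs to the open set
$$
X_k=\{x\in\Omega:\ k\,\dist(x,\bo)^2>2c\}.
$$
Let a quadratic $q$ with Hessian $A$ touch $u_k$ from above at $x\in X_k$, and let
$\xi$ be a maximizer for $x$. For small $y$ the definition of $u_k(x+y)$ gives
$$
q(x+y)\geq u(\xi+y)-k|x-\xi|^2
\quad\text{and}\quad
q(x+y)\geq u(\xi)-k|x+y-\xi|^2,
$$
with equality in both at $y=0$. The first inequality shows that $A\in\F$, and the
second that $A\geq-2kI$. Likewise every upper Hessian $B$ of $v_k$ on $X_k$
satisfies $B\in\wt\F$ and $B\geq-2kI$.

\lead{Step 2: An initial upper Hessian.} Let $(x_k,y_k)$ maximize
$$
u_k(x)+v_k(y)+\eps|x|^2-k|x-y|^2
$$
on $\ob\times\ob$, and let $\xi_k,\eta_k$ be maximizers for $u_k(x_k)$ and
$v_k(y_k)$. The maximum is at least $m$, so
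$$
k|x_k-y_k|^2\leq2c\qquad\text{and}\qquad u(\xi_k)+v(\eta_k)+\eps|x_k|^2\geq m .
$$
Along a subsequence, $x_k,y_k,\xi_k,\eta_k$ therefore converge to a single point
$x_*$. Upper semicontinuity gives $(u+v)(x_*)\geq m-\eps|x_*|^2>0$, so
$x_*\in\Omega$. Hence we can fix $k$ with $x_k,y_k\in X_k$.

Take $f=u_k$, $g=v_k$ and $X=X_k$. Then $\cT$ contains the Hessian $M_0$ of
$k|x-y|^2-\eps|x|^2$. On a vector $(\omega,\omega)$ the quadratic form $M_0$ takes
the value $-2\eps|\omega|^2$.

\lead{Step 3: Splitting.} By Step 1 every $M\in\cT$ has $A\in\F$, $B\in\wt\F$ and
$\tr M\geq-4nk$. Apply Proposition 3.2 with $\delta=\eps/4$, and evaluate its
conclusion on the vectors $(\omega,\omega)$. We obtain $A\in\F$ and $B\in\wt\F$
with $A+B\leq-\eps I$. Then $-B\in\Int\F$ by (1.1), contrary to $B\in\wt\F$. \qed

\head{4. Existence.}

\begin{stmt}{THEOREM 4.1. (Existence).}
Let $\F$ be a subequation, and let $\bo$ be smooth and strictly $\F$- and
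$\wt\F$-convex. Then every $\varphi\in C(\bo)$ extends to a function $h\in C(\ob)$
which is $\partial\F$-harmonic on $\Omega$.
\end{stmt}

Boundary convexity enters only through the next lemma.

\begin{stmt}{Lemma 4.2.}
If $\bo$ is strictly $\F$-convex and $x_0\in\bo$, there is a quadratic $Q$ such
that $Q(x_0)=0$, $Q<0$ on $\ob\setminus\{x_0\}$ near $x_0$, and $tD^2Q\in\F$ for
all large $t$.
\end{stmt}

\lead{Proof.} Take $B$ as in Definition 2.1. The set $\{A\in\Int\vec\F:A<B\}$ is
open and nonempty, so it contains a matrix $A$ with $tA\in\F$ for all large $t$. In
orthonormal coordinates $(x',x_n)$ centered at $x_0$, the set $\ob$ is locally
$\{x_n\geq\gamma(x')\}$, where $\gamma(x')=\frac12\II(x',x')+o(|x'|^2)$. Put
$Q=\frac12\langle Ax,x\rangle-x_n$. Near the origin $Q$ is strictly decreasing in
$x_n$, and
$$
Q(x',\gamma(x'))=\tfrac12(A-B)(x',x')+o(|x'|^2)<0
$$
for small $x'\neq0$. \qed

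\lead{Proof of Theorem 4.1.} Let $\cF$ be the family of $u\in C(\ob)$ which are
$\F$-subharmonic on $\Omega$ and satisfy $u\leq\varphi$ on $\bo$. Define $\wt\cF$
in the same way from $\wt\F$ and $-\varphi$. By Lemma 4.2 both $\F$ and $\wt\F$ are
nonempty, so each family contains a quadratic.

An upper Hessian of $\max\{u_1,u_2\}$ at a point is an upper Hessian of whichever
$u_i$ attains the maximum there. So $\cF$ is closed under finite maxima, and we may
{\bf glue} as follows. Suppose that $u\in\cF$, that $\ball$ is an open ball, and
that $\beta$ is a quadratic with
\begin{equation}
D^2\beta\in\F,\qquad \beta<u\ \text{ on }\ob\cap\partial\ball,\qquad
\beta\leq\varphi\ \text{ on }\bo\cap\ball. \tag{4.1}
\end{equation}
Then replacing $u$ by $\max\{u,\beta\}$ on $\ob\cap\ball$ gives another member of
$\cF$.

Let $h=\sup_{u\in\cF}u$, which is lower semicontinuous, and let $\bar h\geq h$ be
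its upper semicontinuous envelope on $\ob$. By Theorem 3.3, $h\leq-v$ for each
$v\in\wt\cF$. Since $v$ is continuous,
\begin{equation}
u\ \leq\ h\ \leq\ \bar h\ \leq\ -v\qquad\text{for all } u\in\cF,\ v\in\wt\cF.
\tag{4.2}
\end{equation}
In particular $h$ and $\bar h$ are bounded.

\lead{Step 1: $h=\bar h=\varphi$ on $\bo$.} Fix $x_0\in\bo$, $\eps>0$ and
$u\in\cF$, and take $Q$ from Lemma 4.2. For a small ball $\ball$ about $x_0$, and
then for large $t$, the quadratic $\beta=\varphi(x_0)-\eps+tQ$ satisfies (4.1).
Gluing gives a member of $\cF$ which is at least $\varphi(x_0)-\eps$ at $x_0$. In
the same way some $v\in\wt\cF$ has $-v(x_0)\leq\varphi(x_0)+\eps$. Now use (4.2)
and let $\eps\to0$.

\lead{Step 2: $\bar h$ is $\F$-subharmonic.} Let a quadratic $q$ touch $\bar h$
from above at $x_0\in\Omega$. Then $\bar h\leq q$ on a closed ball
$\overline\ball\subset\Omega$ of some radius $r$ about $x_0$. Put
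$q_\eps=q+\eps|x-x_0|^2$ with $\eps>0$. Every $u\in\cF$ has
$u-q_\eps\leq-\eps r^2$ on $\partial\ball$. Since $\bar h(x_0)=q_\eps(x_0)$, some
$u\in\cF$ has $u-q_\eps>-\eps r^2$ at a point of $\ball$. For this $u$ the function
$u-q_\eps$ has a local maximum in $\ball$, so $D^2q+2\eps I\in\F$. Let $\eps\to0$.

\lead{Step 3: $-h$ is $\wt\F$-subharmonic.} If not, there is a quadratic $q$ with
$D^2q\in\Int\F$ such that $q\leq h$ on a closed ball $\overline\ball\subset\Omega$,
with equality at its center $x_0$. Let $r$ be the radius. For small $\eps>0$ the
quadratic
$$
\beta=q+\eps\big(\tfrac12r^2-|x-x_0|^2\big)
$$
has $D^2\beta\in\F$, and $\beta<h$ on $\partial\ball$. The open sets
$\{u>\beta\}$, $u\in\cF$, cover the compact set $\partial\ball$. So (4.1) holds
with $u$ a finite maximum of members of $\cF$. Gluing gives a member of $\cF$ which
is at least $\beta(x_0)>h(x_0)$ at $x_0$, a contradiction.

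\medskip
By these three steps Theorem 3.3 applies to $\bar h$ and $-h$, and gives
$\bar h\leq h$. Hence $h=\bar h$ is continuous and is the required solution. \qed

\medskip
The proof of Theorem 2.2 is now complete.

\head{5. The Case of General Subequations.}

Theorem 6.1 of \cite{GE} is a version of the main theorem on a manifold $X$, in
which comparison and existence become hypotheses. The argument of Section 2 covers
it as well. Here a subequation is a closed subset $\F$ of the 2-jet bundle
$J^2(X)$, as in \cite{DDR}, and subharmonicity is defined by the 2-jets of $C^2$
test functions. Besides positivity we use only two of the axioms:
$\F=\overline{\Int\F}$, and $\F$ (hence also $\Int\F$) is stable under subtracting
the jet of a constant $c\geq0$. The dual, $\HH$ and $\HH^*$ are given by the same
formulas as before.

\begin{stmt}{THEOREM 5.1.}
Let $\E,\G\subset J^2(X)$ be subequations, let $\Omega\Subset X$ be a domain, and
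let $f\in C^2(\Omega)\cap C(\ob)$.

{\rm(a)} If $\Int\HH=\emptyset$ and comparison holds for $\G$ on $\Omega$, then
uniqueness holds for $\HH$.

{\rm(b)} If $\Int\HH^*=\emptyset$ and existence holds for $\partial\E$ on $\Omega$,
then existence holds for $\HH$.

{\rm(c)} If $J^2f\in\Int\HH$ throughout $\Omega$, the $\HH$-Dirichlet problem with
data $f|_{\bo}$ has more than one solution.

{\rm(d)} If $J^2f\in\Int\HH^*$ throughout $\Omega$, that problem has no solution.
\end{stmt}

In \cite{GE} part (d) is stated under the assumption of comparison for both $\E$
and $\G$. No such assumption is needed.

\lead{Proof.} Since $\G=\overline{\Int\G}$, we have
$\Int\HH=(\Int\E)\setminus\G$. Since $\E=\overline{\Int\E}$, this set is empty
exactly when $\E\subset\G$. The same holds with $\E$ and $\G$ exchanged. Part (a)
now follows as (2) did in Section 2. In (b) we have $\wt\E\subset\wt\G$, so every
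$\partial\E$-harmonic is $\HH$-harmonic. For (c) use $f+\tau\chi$ as in Section 2.

For (d), suppose that $h$ is a solution. As $h-f$ vanishes on $\bo$, it has either
a maximum $c\geq0$ or a minimum $-c\leq0$ at some $x\in\Omega$. In the first case
$J^2_x(f+c)\in\E$, so $J^2_xf\in\E$. In the second case $J^2_x(f-c)\notin\Int\G$,
so $J^2_xf\notin\Int\G$. Both contradict $J^2_xf\in(\Int\G)\setminus\E$. \qed

\begin{thebibliography}{99}

\bibitem{AS} S. N. Armstrong and C. K. Smart, {\sl An easy proof of Jensen's
theorem on the uniqueness of infinity harmonic functions}, Calc. Var. Partial
Differential Equations {\bf 37} (2010), 381--384. ArXiv:0906.3325.

\bibitem{Br} K. K. Brustad, {\sl On the comparison principle for second order
elliptic equations without first and zeroth order terms}. ArXiv:2008.08399.

\bibitem{CI} M. G. Crandall and H. Ishii, {\sl The maximum principle for
semicontinuous functions}, Differential Integral Equations {\bf 3} (1990),
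1001--1014.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, {\sl User's guide to
viscosity solutions of second order partial differential equations}, Bull. Amer.
Math. Soc. (N.S.) {\bf 27} (1992), 1--67.

\bibitem{DD} F. R. Harvey and H. B. Lawson, Jr., {\sl Dirichlet duality and the
nonlinear Dirichlet problem}, Comm. Pure Appl. Math. {\bf 62} (2009), 396--443.
ArXiv:0710.3991.

\bibitem{DDR} \bysame, {\sl Dirichlet duality and the nonlinear Dirichlet problem
on Riemannian manifolds}, J. Differential Geom. {\bf 88} (2011), 395--482.

\bibitem{AE} \bysame, {\sl The AE theorem and addition theorems for quasi-convex
functions}. ArXiv:1309.1770.

\bibitem{GE} \bysame, {\sl A generalization of pde's from a Krylov point of view},
Adv. Math. {\bf 372} (2020), 107298. ArXiv:1901.07093.

\bibitem{Ho} E. Hopf, {\sl Elementare Bemerkungen \"uber die L\"osungen partieller
Differentialgleichungen zweiter Ordnung vom elliptischen Typus}, Sitzungsber.
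Preuss. Akad. Wiss. {\bf 19} (1927), 147--152.

\bibitem{Is} H. Ishii, {\sl Perron's method for Hamilton--Jacobi equations}, Duke
Math. J. {\bf 55} (1987), 369--384.

\bibitem{Je} R. Jensen, {\sl The maximum principle for viscosity solutions of fully
nonlinear second order partial differential equations}, Arch. Rational Mech. Anal.
{\bf 101} (1988), 1--27.

\bibitem{JLS} R. Jensen, P.-L. Lions and P. E. Souganidis, {\sl A uniqueness result
for viscosity solutions of second order fully nonlinear partial differential
equations}, Proc. Amer. Math. Soc. {\bf 102} (1988), 975--978.

\bibitem{PR} K. R. Payne and D. F. Redaelli, {\sl A primer on semiconvex functions
in general potential theories}. ArXiv:2303.14477.

\bibitem{Pr} D. Preiss, {\sl Differentiability of Lipschitz functions on Banach
spaces}, J. Funct. Anal. {\bf 91} (1990), 312--345.

\bibitem{Sl} Z. S\l odkowski, {\sl The Bremermann--Dirichlet problem for
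$q$-plurisubharmonic functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 11}
(1984), 303--326.

\end{thebibliography}

\end{document}
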